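# State-skipping modes of active Potts models with composite and prime numbers of states

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the long-term dynamics of $q$-state active Potts models with Metropolis rates on a square lattice at strong coupling. For every $q$ and every step $2\le d\le q/2-1$, we construct contact energies for which the homogeneous phases cycle as $k\to k+d$. When contacts between more distant states are excluded, we obtain exactly solvable stripe waves with the same sequence and, for $d\ge3$, target waves that arise from a homogeneous state. These modes contain $q/\gcd(q,d)$ states. Thus, waves of $n$ states exist for every proper divisor $n\ge3$ of $q$, and skipping also occurs for every prime $q\ge7$. We derive a criterion for the direction of wall motion, which agrees with the forward and backward waves simulated at $q=6$. Finally, we find interactions for which the limiting steady state is the equilibrium $n$-state Potts distribution at every flipping energy.

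## I. Introduction

Cyclic reactions can sustain oscillations and traveling waves. In small systems, nucleation and thermal noise help to select the pattern, so that a stochastic description is required. Active Potts models provide one by adding a cyclic flipping energy to a lattice model with local detailed balance. For three and four states, they exhibit homogeneous cycling (HC) and wave modes [1,2].

Noguchi [3] found by simulation that states can be skipped for $q=4$, $6$, and $8$. For example, only the even states form domains in the three-state cycling (HC3) and wave (W3) modes at $q=6$. He related these modes to the factorization of $q$ and suggested that such waves also exist for $q>8$. He also found that driving modifies the exponents of the transition from W3 to the six-state mixed phase (M6), whereas no change was detected between HC3 and the three-state mixed phase (M3). Later simulations distinguished forward from backward W3 waves and found target and stripe waves of all six states under strong repulsion [4]. Waves of mixed domains have been simulated up to $q=9$ [5], and a mean-field theory is available for $q=3$ [6]. To our knowledge, no skipping mode has been derived from the lattice dynamics, and none has been reported for prime $q$.

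In this study, we prove the existence of skipping modes for general $q$. The contact energies select the step $d$, and the arithmetic of $q$ then fixes the number of participating states. The theorems concern strong-coupling limits, taken before the limit of large size. All simulation values quoted below come from the cited papers.

Section II defines the models and eliminates the skipped states. Homogeneous cycling, stripe waves, and target waves are treated in Secs. III A, III B, and III C, respectively. The wall direction and the scaling exponents follow in Secs. III D and III E. Section IV compares related models, and Sec. V summarizes the results and their limits.

## II. Active Potts Models

### A. Definitions

Each site $x$ of a periodic square lattice with side $L\ge4$ and $N=L^2$ sites has a state $s_x\in\mathbb Z_q$. Neighbors whose states differ by $\delta$ have energy $-J_\delta$, with $J_\delta=J_{-\delta}$ and $k_{\rm B}T=1$. Up to a constant,

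$$H=\sum_{\langle xy\rangle}V_{s_x-s_y},\qquad V_\delta=J_0-J_\delta .$$

The flips $s_x\to s_x\pm1$ occur at rates $\min(1,e^{-\Delta H\pm h})$ with $h>0$. This is the model of Ref. [3] in continuous time.

We use two families of interactions. In both, $u_\delta=u_{-\delta}$ and $u_0=0$, and $u$ is held fixed as $K\to\infty$.

**Family A.** Let $q=mn$ with $m,n\ge2$. Set $V_\delta=u_\delta$ if $m$ divides $\delta$, and $V_\delta=K+u_\delta$ otherwise.

**Family B.** For any $q$ and $2\le d\le q/2-1$, set

$$V_\delta=\begin{cases}u_\delta,&\delta=0,\pm d,\\ K+u_\delta,&0<|\delta|<d,\\ M,&d<|\delta|\le q/2.\end{cases}\tag{1}$$

In this family, we write $m=d$ and $n=q/\gcd(q,d)$.

A *ground configuration* is one in which no bond costs $K$ or $M$.

At $M=\infty$, every bond difference stays in $[-d,d]$. The sum of these differences along any closed path is therefore conserved, and the steady state refers to the configurations reachable from the initial one. We use initial configurations in which the sum vanishes around every plaquette. Ground configurations then have the form

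$$s_x=s_*+d\,\varphi_x \pmod q,$$

where the integer heights $\varphi$ differ by at most one between neighbors. Only the $n$ states of one coset $s_*+d\mathbb Z_q$ can appear at a time. For finite $M$, a contact of energy $M$ is created at a rate $O(e^{-M})$, so the $M=\infty$ dynamics applies for times $t\ll e^M$.

Successive limits are taken in the order listed. We repeatedly use the fact that, when the rates of a finite chain converge, every limit point of its steady states is a steady state of the limiting chain.

### B. Elimination of skipped states

**Lemma 1.** *The ratio of the steady-state probability to the Gibbs probability is bounded above and below by positive constants depending only on $q$, $L$, and $h$.*

*Proof.* The steady-state weight of a configuration is a sum, over spanning trees directed toward it, of products of rates [7]. Each rate is within a factor $e^{\pm h}$ of its value at $h=0$, and each tree has fewer than $q^N$ edges. ∎

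For a site $x$ in a ground configuration, define

$$U(i)=\sum_{y\sim x}u_{s_x+i-s_y}-hi,\qquad 0\le i\le m,$$

$$Z=e^{U(1)}+\sum_{i=1}^{m-2}e^{\max\{U(i),U(i+1)\}}+e^{U(m-1)} .$$

**Lemma 2.** *In family A, or in family B with $M=\infty$, the steady state concentrates on ground configurations as $K\to\infty$. With time measured in units of $e^{4K}$, the dynamics on them converges to a chain of single-site moves. The move $s_x\to s_x+m$ and its reverse have rates*

$$w_+=e^{U(0)}/Z,\qquad w_-=e^{U(m)}/Z. \tag{2}$$

*In family B, only moves that preserve the height constraint occur.*

*Proof.* Concentration follows from Lemma 1. A ground configuration is left at a rate $O(e^{-4K})$, when some site $x$ enters an intermediate state. The subsequent allowed flips of $x$ have rates bounded below uniformly in $K$. A flip of any other site costs at least $2K-O(1)$. Hence, with probability $1-O(e^{-2K})$, only $x$ moves until a ground configuration is restored.

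The motion of $x$ over $i=0,\dots,m$ is a reversible birth–death chain. Its energy $\tilde U(i)$ equals $U(i)$ at the two ends and $U(i)+4K$ elsewhere. For Metropolis rates, the edge $(i,i+1)$ has resistance $e^{\max\{\tilde U(i),\tilde U(i+1)\}}$. For large $K$, these resistances sum to $e^{4K}Z$. The crossing rate from either end is the total conductance divided by the Boltzmann weight of that end [8], which gives Eq. (2). ∎

In family B, a move takes a site between two consecutive heights. Let $j$ be the number of its neighbors at the upper of these heights. Then

$$U(i)=(4-j)u_i+ju_{d-i}-hi. \tag{3}$$

The simplest choice is $u_{\pm d}=\tau$, with all other $u_\delta$ zero. In this case $Z$ is independent of $j$, and a change of time unit gives

$$w_+=e^{j\tau},\qquad w_-=e^{(4-j)\tau-dh}. \tag{4}$$

## III. Results and Discussion

### A. Homogeneous cycling

**Theorem 1.** *Fix $L$, $h>0$, $2\le d\le q/2-1$, and $\varepsilon>0$. There is a nonempty open set of finite contact energies with the following properties.*

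1. *In the unique steady state, the lattice is homogeneous with probability greater than $1-\varepsilon$.*
2. *After the homogeneous phase $k$, the next different homogeneous phase is $k+d$ with probability within $\varepsilon$ of $1/(1+e^{-dhN})$.*

*Proof.* We use the interactions leading to Eq. (4) and let $M\to\infty$, $K\to\infty$, and $\tau\to\infty$. Every inhomogeneous configuration has energy at least $\min(\tau,K,M)$, so property 1 follows from Lemma 1. Both probabilities are continuous in the contact energies. It therefore suffices to prove property 2 for the height chain (4) as $\tau\to\infty$.

This chain is reversible with weight

$$\mu(\varphi)=\exp\Big[-\tau b(\varphi)+dh\sum_x\varphi_x\Big],$$

where $b$ counts the unlike bonds. Define the *cost* of a move at $x$ as the number of unlike bonds not touching $x$. On any fixed finite set of configurations, the conductance of a move is $e^{-\tau\,\mathrm{cost}}$ up to bounded factors.

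In a finite network, the expected number of crossings of a directed edge before a target is hit is at most the conductance of that edge times the effective resistance from the start to the target [8]. The latter is at most the resistance of any connecting path. This gives the following estimate.

(∗) If a path with costs at most $g$ leads to the target, then the probability of using a move of cost greater than $g$ before arrival is $O(e^{-\tau})$.

Start at $\varphi\equiv0$ and set $S=\{\min\varphi\ge1\}\cup\{\max\varphi\le-1\}$. This set contains every other flat configuration, and its complement is finite. Let $\Gamma$ be the smallest possible maximum cost of a path from $\varphi\equiv0$ to $S$. By (∗), the chain reaches $S$ with costs at most $\Gamma$, with probability $1-O(e^{-\tau})$.

Suppose that it arrives with $\min\varphi\ge1$. The trajectory $\max(\varphi,1)$ connects $\varphi\equiv1$ to the arrival configuration. Whenever this trajectory moves at $x$, the site $x$ and its neighbors have $\varphi\ge1$, while the set $\{\varphi\le0\}$ is nonempty. The boundary of that set consists of unlike bonds that do not touch $x$ and are removed by taking the maximum. Thus, all moves of the new trajectory cost at most $\Gamma-1$.

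The arrival configuration therefore lies in the component of $\varphi\equiv1$ under such moves. By the definition of $\Gamma$ and invariance under height shifts, this component is finite and contains no other flat configuration. Apply (∗) to this component together with its incident edges. With probability $1-O(e^{-\tau})$, the next flat configuration is $\varphi\equiv1$. The same argument gives $\varphi\equiv-1$ when the arrival has $\max\varphi\le-1$.

Let $r_\pm$ be the rates of excursions from $\varphi\equiv0$ to $\varphi\equiv\pm1$ with no flat configuration in between. Reversing these paths and shifting the heights gives $r_+/r_-=\mu(1)/\mu(0)=e^{dhN}$. This proves property 2. ∎

For $q=7$ and $d=2$, the phases appear in the order

$$0\to2\to4\to6\to1\to3\to5\to0 .$$

Each cycle of phases takes every site twice around the flip cycle. Hence, skipping does not require a factorizable $q$.

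The step $d=q/2$ is obtained from family A with $n=2$ and large $u_m$. The reduced chain then has only two homogeneous phases in each coset, and they alternate.

### B. Stripe waves

We next consider heights with winding $P$:

$$\varphi_{x+Le_1}=\varphi_x-P,\qquad \varphi_{x+Le_2}=\varphi_x .$$

Here $0<P<L$, and $P$ is a multiple of $n$ so that the states are periodic. A site is *exposed* if it has a higher neighbor and no lower neighbor. It is *flat* if all its neighbors have the same height as itself.

**Theorem 2.** *Let $2\le d\le q/2-1$ and $M=\infty$, with the interactions leading to Eq. (4). Start from any height configuration with winding $P$, and let $K\to\infty$, $h\to\infty$, and $\tau\to\infty$. The limiting steady state consists of $P$ straight stripes, in which $k+d$ invades $k$. The walls form a totally asymmetric exclusion process with mean speed $(L-P)/(L-1)$ in units of the hopping rate. The density of each of the $n$ states has mean $1/n$ and variance*

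$$\frac{(n-1)(1-P/L)}{n^2(P+1)}. \tag{5}$$

*Proof.* As $h\to\infty$, only upward moves remain, at rates $e^{j\tau}$. Define

$$\psi_x=\max\{\varphi_y:\ y_1\ge x_1\}.$$

This is a straight nonincreasing staircase with unit steps and winding $P$, and $\varphi\le\psi$. A site with $\varphi_x=\psi_x$ can have a higher neighbor only on its left. Thus, moves with $j\ge2$ preserve $\varphi\le\psi$, and every sequence of them terminates.

Measure time in units of $e^{-\tau}$ and let $\tau\to\infty$. Moves with $j=0$ disappear. Each allowed move with $j=1$ occurs at unit rate and is followed by an instantaneous finite cascade of moves with $j\ge2$.

We show that this limiting chain can reach $\psi$. If $\varphi_x<\psi_x$, choose $y$ with $y_1\ge x_1$ and $\varphi_y>\varphi_x$. Walk from $x$ as follows. Go to a lower neighbor if there is one. At a flat site, go one step closer to $y$. Otherwise, stop at the exposed site.

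Both kinds of step preserve $\varphi<\psi$. The quantity $\varphi+\operatorname{dist}(\cdot,y)$ is at least $\varphi_y$, never increases, and decreases at every step from a flat site. There are therefore finitely many such steps. An infinite descent is also impossible, because $\varphi_x+Px_1/L$ is bounded and $P<L$. Hence, the walk ends at an exposed site below $\psi$. Raising this site and completing the cascade preserves $\varphi\le\psi$, and repetition leads to $\psi$.

In a straight staircase, the exposed sites fill the columns that have a wall on the left and none on the right. Once one of them rises, its vertical neighbors have $j=2$, while all sites outside the column have $j\le1$. The cascade fills exactly this column. Each wall therefore hops to the right at rate $L$, unless the next position holds another wall.

As usual for exclusion on a ring [9], every staircase has equally many incoming and outgoing hops. The steady state is thus uniform on the staircases of a coset. The position ahead of a wall is empty with probability $(L-P)/(L-1)$.

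The stripe widths form a uniform composition of $L$ into $P$ positive parts. One state occupies $p=P/n$ of these exchangeable parts. Their sum is distributed as the $p$th smallest element of a uniform $(P-1)$-subset of $\{1,\dots,L-1\}$. It has mean $pL/P$ and variance $p(P-p)L(L-P)/[P^2(P+1)]$, which gives Eq. (5). ∎

For $1\ll P\ll L$, the domains are wide and all $n$ densities approach $1/n$. For every factorization $q=mn$ with $m\ge2$ and $n\ge3$, the choice $d=m$ is admissible. This establishes, at strong coupling, the factorized waves anticipated in Ref. [3] for all composite $q>8$.

### C. Target waves

Stripe waves require an initial winding. We now show that skipping waves can also develop from a homogeneous state. For $d\ge3$, take

$$u_{d-1}=u_d=\tau,\qquad 4\tau=(d-2)h+a,\qquad a\ge0, \tag{6}$$

with $u_\delta=0$ for $|\delta|\le d-2$. Equation (3) gives

$$\begin{aligned}U(0)&=j\tau,&U(d-1)&=a-h-j\tau,\\ U(1)&=j\tau-h,&U(d)&=a-2h-j\tau,\end{aligned}$$

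and $U(i)=-hi$ otherwise. As $h\to\infty$, we have $Z\sim2e^{j\tau-h}$ for $j\ge1$ and $Z\sim2e^{-h}/\lambda$ for $j=0$, where

$$\lambda=\frac{2}{1+2e^a}\quad(d=3),\qquad \lambda=\frac1{1+e^a}\quad(d\ge4).$$

Moreover, $w_-\le e^{a-h}$. After all rates are divided by $e^h/2$, the limit is a simple growth rule: exposed sites rise at rate $1$, flat sites rise at rate $\lambda$, and no other move occurs.

Its continuum counterpart is polynuclear growth (PNG) [10]. Nuclei appear as a unit-rate Poisson process in space and time. Each starts a new layer, which spreads at unit speed in a norm $\|\cdot\|$, and islands of the same layer merge.

**Theorem 3.** *Let $3\le d\le q/2-1$ and $M=\infty$. Use Eq. (6) with $\lambda=(R/L)^3$, and start from a homogeneous state. Let $K\to\infty$, $h\to\infty$, and $L\to\infty$.*

1. *With lengths and times divided by $\ell=\lambda^{-1/3}$, the steady process converges to stationary PNG on a torus of side $R$, with heights read modulo $n$. The convergence is in distribution, uniformly for the arrival times of successive layers. Each front converts $k$ to $k+d$, and the fraction of unlike bonds tends to zero.*
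2. *For every $\varepsilon>0$, there is $c>0$ such that, for all sufficiently large $R$, all $n$ states simultaneously have densities at least $c$ with limiting probability at least $1-\varepsilon$.*

*Proof.* An exposed site stays exposed until it rises. We can therefore construct the growth from independent unit exponential delays $\omega(x,k)$, measured from exposure until arrival at height $k$. In addition, each site carries Poisson marks of rate $\lambda$, which act only when it is flat. After rescaling, the marks are obtained by rounding a unit-rate continuum Poisson process to the lattice.

*Step 1: flattening.* Suppose that no marks occur, and let the initial maximum height $k_*$ be attained at $x_0$. No site can exceed $k_*$. Let $T(x,k)$ be the first time at which $\varphi_x\ge k$, and let $x'$ be a neighbor of $x$ closer to $x_0$. For $k\le k_*$, either $T(x,k)=0$ or

$$T(x,k)\le\omega(x,k)+\max\Big\{T(x',k),\ \max_{\operatorname{dist}(x,y)\le1}T(y,k-1)\Big\}.$$

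Each of the six terms in the maximum has a smaller value of $2k+\operatorname{dist}(x,x_0)$. This quantity lies in $(2k_*-L,\,2k_*+L]$ whenever $T>0$. Thus, the flattening time is bounded by the largest of at most $L^26^{2L}$ sums, each containing at most $2L$ independent delays. Since $\langle e^{\omega/2}\rangle=2$, it exceeds $12L$ with probability at most $L^212^{2L}e^{-6L}$. This tends to zero uniformly in the initial heights.

*Step 2: a single layer.* An unconstrained layer spreads by first-passage percolation with exponential site weights. The shape theorem states that its passage time from $0$ to $x$ in the plane is almost surely $\|x\|+o(|x|)$ for a deterministic norm [11,12]. Applying it at the points of a fine fixed grid and using the triangle inequality makes the error $o(L)$, in probability, uniformly over all pairs of sites in a box of side $O(L)$. The same holds on the torus, by cutting paths into pieces contained in boxes of side $L/2$.

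*Step 3: successive layers.* Start from a flat surface. The PNG arrival times are $t_0=0$ and

$$t_k(\xi)=\min\{\theta+\|\xi-\zeta\|:\ (\zeta,\theta)\text{ is a mark with }\theta>t_{k-1}(\zeta)\}. \tag{7}$$

Fix the marks. Almost surely, only finitely many matter for each $k$, and there are no ties between different marks.

Assume that the rescaled lattice arrival times of layer $k-1$ converge uniformly to $t_{k-1}$. Grow layer $k$ from the marks in Eq. (7), using $\omega(\cdot,k)$ and ignoring the height constraint. By Step 2, its arrival times converge uniformly to $t_k$.

Since $t_{k-1}$ is 1-Lipschitz, Eq. (7) implies $\min(t_k-t_{k-1})>0$. Hence, with probability tending to one, every site and its neighbors reach $k-1$ before layer $k$ arrives next to it. The constraint is then never felt. A mark in Eq. (7) either finds its site flat at height $k-1$ or falls behind an existing front of layer $k$. No other mark finds its site at height $k-1$. The unconstrained and actual layers therefore coincide, which completes the induction.

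At a fixed time, the limiting fronts lie on finitely many spheres of the norm and have zero area. Thus, the densities converge and the fraction of unlike bonds vanishes.

*Step 4: steady state.* Divide the rescaled past into intervals of length $12R$, and find the latest one without marks. Its index is geometric with parameter $e^{-12R^3}$, independently of $L$. At its end, the lattice is flat with probability tending to one by Step 1. The PNG surface is also flat, because $\|e_1\|=\|e_2\|\le1$. Applying Step 3 from this time proves statement 1.

*Step 5: coexistence.* Let $\Phi(\xi,t)$ be the PNG height and $B$ the area of the unit ball. From a flat start, $\Phi(\xi,t)$ is the length of the longest causal chain of marks below $(\xi,t)$. Here, causal means that each point lies in the unit-speed forward cone of the preceding one. Integration over successive cones bounds the expected number of chains of length $k$ by

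$$(2B)^kt^{3k}/(3k)!.$$

This decays exponentially for $k\ge vt$, where $v=(2B)^{1/3}$. By the ergodic theorem, the stationary growth rate is at most $v$ for every $R$.

If $\|\xi'-\xi\|\le r$, then $\Phi(\xi,t-r)\le\Phi(\xi',t)\le\Phi(\xi,t+r)$. The height is therefore nonconstant on a given ball of radius $r$ with probability at most $2rv$.

Set $\eta=\varepsilon/(16v)$ and place of order $R^2$ disjoint balls of radius $2\eta$ on the torus. Call a ball quiet if its height is constant at time $-\eta$. By Markov's inequality, at least half of the balls are quiet with probability at least $1-\varepsilon/2$.

Condition on the history up to time $-\eta$. For a quiet ball centered at $\xi$ and $0\le i<n$, consider the event that it receives exactly $i$ marks during $(-\eta,0]$ and that these form a causal chain below $(\xi,-\eta/2)$. This event has probability at least $p_0>0$, independently of $R$. It raises the height by exactly $i$ throughout the concentric ball of radius $\eta/2$ at time $0$, since no front from outside can reach that region.

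These events are independent for different balls. By the law of large numbers, every residue modulo $n$ fills at least a fraction $p_0/4$ of the small balls, with conditional probability tending to one as $R\to\infty$. This proves statement 2. ∎

The densities remain bounded below while the wall density vanishes, so all $n$ states form extended domains. Conversely, the PNG surface is flat with probability at least $e^{-R^3}$. For small $R$, the same interactions thus give homogeneous cycling through single droplets. The crossover occurs at $L\sim\lambda^{-1/3}$, in agreement with the balance of nucleation and growth times proposed for $q=3$ in Ref. [1].

Theorem 3 covers every factorization with $n\ge3$ except $(q,n)=(6,3)$, $(8,4)$, and $(12,6)$. If $q/n\ge3$, take $d=q/n$. If $q=2n$, take $d=2d'$ with $d'$ coprime to $n$ and $1<d'<n/2$, which is possible unless $n=3$, $4$, or $6$. In particular, every composite $q>8$ has factorized waves that form spontaneously.

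### D. Direction of wall motion

Now let only $J_0$ be large, with $h$ and the other contact energies arbitrary and fixed. Consider an isolated unit kink on a wall between wide domains of states $0$ and $d$, where $2\le d\le q-2$. Set $z=e^{-h}$ and

$$W_i=-2J_i-2J_{i-d},\qquad \rho_i=\max(e^{W_i},\,ze^{W_{i+1}}),$$

with $W_0=W_d=W_q=-\infty$. Define the weighted mean resistances of the two arcs of the flip cycle by

$$\bar\rho_1=\frac{\sum_{i=0}^{d-1}z^i\rho_i}{\sum_{i=0}^{d-1}z^i},\qquad \bar\rho_2=\frac{\sum_{i=d}^{q-1}z^i\rho_i}{\sum_{i=d}^{q-1}z^i}.$$

**Proposition 4.** *As $J_0\to\infty$, with time in units of $e^{2J_0+2J_d}$, the kink performs a random walk. Its drift in the direction that enlarges the domain $d$ is*

$$(1-z)\left(\frac1{\bar\rho_1}-\frac1{\bar\rho_2}\right). \tag{8}$$

*Proof.* The two corner sites have two neighbors in each state and leave their states at rates of order $e^{-2J_0}$. Straight-wall and bulk sites do so at rates $O(e^{-3J_0})$. While a corner site is in an intermediate state, the other sites flip at rates $O(e^{-J_0})$. The calculation of Lemma 2 therefore applies to each arc.

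The arc resistances are $S_1=\bar\rho_1(1-z^d)/(1-z)$ and $S_2=\bar\rho_2(1-z^{q-d})/(1-z)$. The moves $0\to d$ and $d\to0$ have rates $1/S_1+z^{q-d}/S_2$ and $z^d/S_1+1/S_2$, respectively. Their difference is Eq. (8). ∎

For $q=6$, $d=2$, and $J_1=0$, substitution gives

$$\bar\rho_1=\frac{2z}{1+z},\qquad \bar\rho_2\ge e^{-2J_3}\bar\rho_1,$$

with equality exactly when $4J_2-2J_3\ge h$. The resulting signs agree with the simulations, although these used only $J_0=2$.

| Contact energies | Drift from Eq. (8) | Simulated three-state modes [3,4] |
|---|---|---|
| $J_2=0,\ J_3<0$ | forward | forward waves |
| $J_2=J_3\ge h/2$ | backward | backward waves |
| $J_3=0,\ J_2\ge h/4$ | zero | HC3 and M3, without W3 |

Equation (8) makes quantitative the comparison of intermediate-state energies in Ref. [4]. It also applies to $q=5$. With $J_1=0$, the kink between states $0$ and $2$ reverses its direction at $e^{2J_2}=(1+z)(2+z)/[2(1+z+z^2)]$.

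### E. Scaling exponents

**Theorem 5.** *In family A, suppose that $u_\delta$ depends only on $\delta\bmod m$ whenever $m$ does not divide $\delta$. Then, for every $L$ and $h$, the steady state as $K\to\infty$ is the Gibbs distribution $\mu\propto e^{-H}$ on the ground configurations. For $m=2$ and $h>0$, this condition is also necessary.*

*Proof.* The reduced chain is irreducible on each of the $m$ cosets, and these have equal weights by symmetry. It remains to test whether $\mu$ is stationary.

Let $E_x$ be the current energy of the four bonds at $x$. Under the stated condition, $Z$ is constant. The rates of $s_x\to s_x\pm m$ are then $e^{E_x}/Z$ and $e^{E_x-mh}/Z$. Since $\mu(s)e^{E_x}$ is independent of $s_x$, inflow and outflow balance at every site.

For $m=2$ and general $u$, the rates are $\frac12e^{E_x\pm h}A_x^\pm$, where $A_x^\pm=\prod_{y\sim x}\exp(-u_{s_x\pm1-s_y})$. Stationarity of $\mu$ is equivalent to

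$$\sinh h\,\sum_xe^{E_x}(A_x^--A_x^+)=0$$

in every ground configuration. For even $\delta\ne0$, put $\alpha_\pm=\exp(u_\delta+u_1-u_{\delta\pm1})$. A single site and a single row of state $\delta$ in a background of state $0$ give, respectively,

$$\alpha_-^4-\alpha_+^4=4(\alpha_--\alpha_+),\qquad \alpha_-^2-\alpha_+^2=2(\alpha_--\alpha_+).$$

If $\alpha_-\ne\alpha_+$, these imply $\alpha_-+\alpha_+=\alpha_-^2+\alpha_+^2=2$. Then $\alpha_-=\alpha_+=1$, a contradiction. Thus, $u_{\delta-1}=u_{\delta+1}$ for all even $\delta$. ∎

This steady state carries a positive current $(1-e^{-mh})\langle e^{E_x}\rangle/Z$ per site. Nevertheless, its order parameters, susceptibilities, and Binder cumulants are independent of $h$ at every $L$. So are all static exponents defined from them.

If $u_\delta=\tau$ for the nonzero multiples of $m$, each coset carries the standard $n$-state Potts distribution. The transition is then at $\tau=\ln(1+\sqrt n)$ [13]. It is continuous for $n\le4$ [14] and discontinuous for $n\ge5$ [15].

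For $q=6$ and $m=2$, the condition is $J_1=J_3$. This is precisely the slice in which Ref. [3] detected no change in the exponents. Applied at $J_0=2$, the limiting formula gives $J_{2,\rm c}=2-\ln(1+\sqrt3)\simeq0.995$. The simulated values are $0.992$ at $h=0$ and $0.977$ at $h=1$. The slice $J_2=J_3>J_1$, in which modified exponents were reported, violates the condition.

## IV. Relation with Other Models

Rigorous metastability results exist for nonreversible Potts dynamics designed to preserve a Gibbs measure, both in mean field [16] and on the square lattice [17]. The latter work is the closest precedent for Theorem 1. Preserving a Gibbs measure by circulating a constant current is a known construction [17,18]. In Theorem 5, such rates emerge from the driven Metropolis rule after the intermediate states are eliminated. Unchanged exponents have also been reported numerically for a different nonreciprocal Potts model [19].

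In the Blume–Capel model, a metastable phase can decay with or without passing through the intermediate phase, depending on the parameters [20]. Theorem 1 gives a cyclic counterpart with arbitrarily many skipped phases.

The height description is that of restricted solid-on-solid growth [21]. Single-layer nucleation and growth with a small nucleation rate was analyzed in Ref. [22], and the representation of PNG by longest chains is standard [23]. Theorems 2 and 3 give skipping versions of the stripe and target waves of Ref. [4]. The conservation of winding is consistent with the observation there that the two modes cease to switch under strong repulsion.

## V. Summary

We derived state-skipping modes of active Potts models for every step $2\le d\le q/2-1$. They contain $q/\gcd(q,d)$ states and include homogeneous cycling, stripe waves, and, for $d\ge3$, spontaneously formed target waves. This extends the skipping modes simulated at $q=4$, $6$, and $8$ to every $q\ge6$, including primes. We also obtained the drift of wall kinks and a condition under which driving leaves the static exponents unchanged.

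These results have the following limits. Theorem 1 holds at finite contact energies and for every initial state, but the required energies depend on $L$. The waves of Theorems 2 and 3 are steady states at $M=\infty$; for finite $M$, we have shown only that they persist for $t\ll e^M$. Theorem 5 takes $K\to\infty$ before $L\to\infty$, so it does not exclude a crossover at very large sizes for finite $K$. Spiral waves, steady skipping at $q=5$, and the exponents of the W3–M6 transition remain to be derived.
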